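\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nv}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wfs}{\operatorname{wfs}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\inte}{\operatorname{int}}

\title{Unwrapped offsets and topological reconstruction\\ from the weak feature size alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homology of a compact set can be read from a noisy point cloud once the sampling error is less than a quarter of the weak feature size. Efficient methods which build a space with the correct topology have needed much more, such as a lower bound on the $\mu$-reach. Attali and Lieutier asked whether this gap can be closed. We close it in $\R^3$. Under the condition that suffices for homology we construct, in polynomial time, a triangulated manifold homeomorphic to the small offsets of the set. The constant in this condition is optimal for any method. If the error is less than a tenth of the weak feature size we construct a polyhedron ambient isotopic to these offsets. In every dimension, and in Riemannian manifolds, the optimal condition gives a complex with the correct fundamental group after a cubic number of intersection tests. The method is to glue the balls around the sample points along only some of their overlaps.
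\end{abstract}

\section{Introduction}

A shape is often known only through finitely many inexact measurements. To reconstruct it is to build from these points a space with the same topology. Every guarantee of success compares the sampling error with some measure of the size of the smallest feature of the shape. The weaker that measure is allowed to be, the more shapes the guarantee covers. We would like to know the weakest hypothesis under which an efficient reconstruction is possible.

Let $A$ be a compact set and $d_A$ its distance function. We write $A_r=\{d_A\le r\}$ and $A^r=\{d_A<r\}$ for its closed and open offsets. A finite set $S$ is an \emph{$(\eps,\delta)$-sample} of $A$ if $A\subseteq S^\eps$ and $S\subseteq A^\delta$. Thus $\eps$ measures density and $\delta$ measures noise. We always take $0<\delta\le\eps$. The case $\eps=\delta$ says that the Hausdorff distance $d_H(A,S)$ is less than $\delta$. A finite sample cannot distinguish $A$ from a very thin offset of $A$, so the objects to be recovered are the small offsets.

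The first guarantees were for smooth surfaces in $\R^3$ \cite{ACDL}. Niyogi, Smale and Weinberger \cite{NSW} showed that a union of balls around the sample is homotopy equivalent to a submanifold when the error is small compared with its reach. Tight bounds of this kind are now known for sets of positive reach \cite{Tight}. To allow corners, Chazal, Cohen-Steiner and Lieutier \cite{CCL} introduced the $\mu$-reach $r_\mu$, the distance from $A$ within which the gradient of $d_A$ has norm at least $\mu$. Their theorem needs an error of order $\mu^2r_\mu$. It was extended to isotopy \cite{CCLiso}, and to Rips complexes with better constants \cite{ALS,Kim}. Turner \cite{Turner} extended it to Riemannian manifolds and required the gradient bound only on an annular region. All of these conditions degenerate as $\mu\to0$.

The \emph{weak feature size} $\wfs(A)$ is the infimum of the positive critical values of $d_A$. It is at least $r_\mu$ for every $\mu>0$, it ignores cusps, and it is positive for every compact semi-algebraic set \cite{Fu}. The offsets $A_r$ with $0<r<\wfs(A)$ are all isotopic. If $d_H(A,S)<\delta\le\wfs(A)/4$ then their homology and homotopy groups are the images of the maps induced by $S^\delta\subseteq S^{3\delta}$ \cite{CL,CEH,CO}. This yields the Betti numbers in polynomial time. It does not yield a space, nor even a presentation of the fundamental group.

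Attali and Lieutier \cite{AL} asked whether a topologically correct reconstruction can be computed in polynomial time under this weak condition. Under a slightly stronger one they found a space with the correct Betti numbers, by an algorithm with no bound on its running time. They also proved that the natural subproblem, finding a complex between two given complexes which realizes their persistent homology, is NP-complete. It remains so for complexes in $\R^3$ \cite{ABDGL}.

We show that in $\R^3$ the answer is nevertheless yes. Our main theorem is the following. The input is $S$, $\eps$ and $\delta$, all rational.

\begin{thm*}
Let $S$ be an $(\eps,\delta)$-sample of a compact set $A\subset\R^3$ and let $0<r<\wfs(A)$.
\begin{enumerate}
\item[(i)] If $2(\eps+\delta)\le\wfs(A)$ then a triangulated $3$-manifold homeomorphic to $A_r$ can be computed in polynomial time.
\item[(ii)] If $5(\eps+\delta)\le\wfs(A)$ then a polyhedron $Y$ with $A\subset Y\subset A^{5(\eps+\delta)}$ can be computed in polynomial time, such that an ambient isotopy fixing $A$ carries $Y$ to $A_r$.
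\end{enumerate}
\end{thm*}

Nothing is assumed about $A$ except its weak feature size. The construction behind (i) is valid in orientable Riemannian $3$-manifolds. Its first step works in every dimension.

\begin{thm*}
Let $\M$ be a complete Riemannian manifold with convexity radius greater than $2\eps+\delta$. Let $S$ be an $(\eps,\delta)$-sample, with $n$ points, of a compact set $A\subseteq\M$ such that $2(\eps+\delta)\le\wfs(A)$. Using $O(n^3)$ intersection tests on triples of balls we can build a simplicial complex with the same components and fundamental groups as $A_r$, for $0<r<\wfs(A)$.
\end{thm*}

For simply connected sets this leads to a polynomial time computation of each higher homotopy group. In the second theorem, and in part (i) of the first, the constant $2$ cannot be lowered by any method, however slow. We do not recover the full homotopy type in ambient dimension four or more, and we do not know the best constant in (ii).

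The new ingredient is the \emph{unwrapped offset}. Picture a set with a long slit whose walls diverge very slowly. An offset of a noisy sample may bridge the slit in several places and so create false loops. A larger radius only moves the bridges further along. But a true contact between the walls grows continuously from the closed end of the slit, and a false one does not. We therefore begin with the pairs of very close sample points, and accept a further pair only when it is the third side of a small triangle whose other two sides are accepted. We glue two balls along their overlap only when their centres form an accepted pair. The result is a manifold $U$ immersed in $\M$, in which the walls of the slit pass through one another at the false bridges without touching.

Section 2 constructs $U$ and Section 3 finds its fundamental group. The comparison of interleaved offsets used there is that of \cite{CL}. The minimal pair argument in Lemma \ref{lem:link} is akin to Plaut's treatment of spaces whose metric has no local minima \cite{Plaut}. Selecting simplices with the help of a neighbourhood graph also appears, with a different rule, in \cite{DFW}. In Section 4 we show that in dimension three $U$ is the correct manifold with some balls removed. Section 5 gives the embedded version, ending with the isotopy criterion of Chazal and Cohen-Steiner \cite{CC}. Section 6 contains the algorithms, the proof of optimality and a comparison with earlier bounds.

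\section{Unwrapped offsets}

Throughout, $\M$ is a complete Riemannian manifold without boundary and $B(x,r)$ is an open ball. A point $x\notin A$ is \emph{critical} for $d_A$ if every non-zero vector in $T_x\M$ makes an angle of at most $\pi/2$ with some shortest path from $x$ to $A$. We use the \emph{isotopy lemma} \cite{Grove}. If $R\le\wfs(A)$ then $A^R\setminus A$ is homeomorphic to $L\times(0,R)$, where $L$ is a closed manifold and $d_A$ is the second coordinate. In particular the inclusions among the offsets $A_r$ for $0<r<R$ and $A^r$ for $0<r\le R$ are homotopy equivalences. The proof uses only the flow of a gradient-like vector field. So the same product structure exists, over an interval free of critical values, for any proper function which is locally a distance function.

Fix a finite set $S\subset\M$ and radii $0<\eps<b$. We assume that the convexity radius of $\M$ is greater than $b$. This means that in a ball $B(p,b)$ any two points are joined by a unique shortest path, that this path stays in the ball, and that $d(p,\cdot)$ is convex along it. Non-empty intersections of such balls are contractible. In $\R^d$ there is no restriction on $b$.

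A finite open cover is \emph{good} if its non-empty intersections are contractible. By the \emph{nerve theorem} the space is then homotopy equivalent to the nerve of the cover. A map sending each member of one good cover into the corresponding member of another agrees, under these equivalences, with the inclusion of nerves \cite[Section 4.G]{Hatcher}, \cite{CO}.

Let $\sim$ be the smallest symmetric relation on $S$ such that
\begin{enumerate}
\item[(L1)] $p\sim q$ whenever $d(p,q)<2\eps$, and
\item[(L2)] $p\sim q$ whenever $p\sim z$, $z\sim q$ and $B(p,b)\cap B(z,b)\cap B(q,b)\ne\emptyset$.
\end{enumerate}
We say that $p$ and $q$ are \emph{linked} if $p\sim q$. Linking is not transitive on $S$. The content of (L2) is that it is an equivalence relation on $S\cap B(x,b)$ for every $x\in\M$.

The \emph{unwrapped offset} $U$ is the disjoint union of the sets $B(p,b)\times\{p\}$, for $p\in S$, with $(x,p)$ and $(x,q)$ identified whenever $p\sim q$. Write $[x,p]$ for the class of $(x,p)$ and $B_p$ for the image of $B(p,b)\times\{p\}$. Define $\varphi:U\to\M$ by $\varphi[x,p]=x$. Let $\Nv$ be the simplicial complex consisting of the sets $\sigma\subseteq S$ whose points are pairwise linked and whose balls of radius $b$ have a common point.

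\begin{lem}\label{lem:manifold}
The space $U$ is a Hausdorff manifold and $\varphi$ is a local homeomorphism with image $S^b$. The sets $B_p$ form a good cover of $U$ with nerve $\Nv$.
\end{lem}
\begin{proof}
By (L2) the identification is already an equivalence relation. So each $B_p$ is open, $\varphi$ maps it homeomorphically onto $B(p,b)$, and $B_p\cap B_q=\emptyset$ unless $p\sim q$. Two points with different images are separated using $\varphi$. Two distinct points $[x,p]$ and $[x,q]$ are separated by $B_p$ and $B_q$. Finally, if the points of $\sigma$ are pairwise linked then $\varphi$ maps $\bigcap_{p\in\sigma}B_p$ homeomorphically onto $\bigcap_{p\in\sigma}B(p,b)$.
\end{proof}

We will need a compact version of $U$. Put
$$\rho(u)=\min\{d(\varphi(u),p):u\in B_p\},\qquad U_t=\{\rho\le t\}.$$
For $t<b$ the set $U_t$ is a finite union of closed balls, so it is compact. For $\sigma\subseteq S$ let $\rad\sigma$ be the infimum of the radii $t$ for which $\bigcap_{p\in\sigma}B(p,t)\neq\emptyset$. Let $t_0$ be the largest of $\eps$ and those numbers $\rad\sigma$ which are less than $b$.

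\begin{lem}\label{lem:core}
For $t_0<t<b$ the set $U_t$ is a compact manifold with boundary, and $U\setminus\inte U_t$ is homeomorphic to $\partial U_t\times[t,b)$ with $\rho$ as second coordinate.
\end{lem}
\begin{proof}
Let $u\in U$ with $\rho(u)=\tau>0$, put $x=\varphi(u)$, and let $\sigma$ be the set of points attaining the minimum in $\rho(u)$. Near $u$ we have $\rho=d_\sigma\circ\varphi$. Clearly $\rad\sigma\le\tau$. If $\rad\sigma<\tau$, choose $y\in\bigcap_{p\in\sigma}B(p,\tau)$. By convexity each $d(p,\cdot)$ has negative derivative at $x$ along the shortest path to $y$, so $u$ is not critical. Hence $\rho$ has no critical value in $(t_0,b)$, and the isotopy lemma applies.
\end{proof}

\section{The fundamental group}

From now on $S$ is an $(\eps,\delta)$-sample of a compact set $A$, and
\begin{equation}\label{eq:standing}
b\ge2\eps+\delta,\qquad \wfs(A)\ge b+\delta .
\end{equation}
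The choice $b=2\eps+\delta$ is possible exactly when $2(\eps+\delta)\le\wfs(A)$. Note that $\varphi(U)=S^b\subseteq A^{b+\delta}$.

For $a\in A$ let $P(a)=S\cap B(a,\eps)$. This set is non-empty, and its points are pairwise linked by (L1). For each $p\in S$ fix $a_p\in A$ with $d(p,a_p)<\delta$. Since $\delta\le\eps$ we have $p\in P(a_p)$.

The next lemma says that every true contact is accepted. Its proof uses no bound on the norm of the gradient of $d_A$, which is why $\mu$ does not appear in our results.

\begin{lem}\label{lem:link}
If $a,a'\in A$ and $d(a,a')<2(b-\eps)$ then every point of $P(a)$ is linked to every point of $P(a')$.
\end{lem}
\begin{proof}
Consider only pairs $(a,a')$ at distance less than $2(b-\eps)$. If $m$ is the midpoint of a shortest path from $a$ to $a'$ then $P(a)\cup P(a')\subseteq B(m,b)$, where linking is an equivalence relation. So either all the pairs in $P(a)\times P(a')$ are linked or none are. Call $(a,a')$ \emph{bad} in the second case. A point of $P(a)$ remains in $P(a)$ when $a$ is moved slightly, so being bad and not being bad are both open conditions.

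Suppose there is a bad pair. Since $A$ is compact, there is then a bad pair $(a,a')$ whose distance $\ell$ is least. We have $\ell>0$ because $(a,a)$ is not bad. Let $m$ be a midpoint as above. If $d_A(m)=\ell/2$ then two shortest paths from $m$ to $A$ leave in opposite directions, so $m$ is critical. This is impossible, as $\ell/2<b-\eps<\wfs(A)$. Hence there is $z\in A$ with $d(z,m)<\ell/2$.

Now $d(a,z)<\ell$ and $d(z,a')<\ell$, so neither $(a,z)$ nor $(z,a')$ is bad. The sets $P(a)$, $P(z)$ and $P(a')$ all lie in $B(m,b)$. By (L2) the pair $(a,a')$ is not bad, a contradiction.
\end{proof}

It follows that a thick offset of $A$ lifts to $U$, and that no other sheet of $U$ passes over $A$.

\begin{lem}\label{lem:section}
There is a continuous map $s:A^{b-\eps}\to U$ with $\varphi(s(x))=x$ such that
\begin{enumerate}
\item[(a)] $s(x)=[x,p]$ whenever $p\in S$ and $d(x,p)<b-\eps-\delta$; in particular $s(S^\eps)=\{\rho<\eps\}$;
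\item[(b)] $\varphi^{-1}(A)=s(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $x\in A^{b-\eps}$, choose $a\in A$ with $d(x,a)<b-\eps$ and $p\in P(a)$. Then $x\in B(p,b)$ and we put $s(x)=[x,p]$. By Lemma \ref{lem:link} this does not depend on the choices. The same choices serve for all points near $x$, so $s$ is continuous.

For (a) take $a=a_p$, and note that $b-\eps-\delta\ge\eps$. For (b) suppose $[a,q]\in U$ with $a\in A$. Then $d(a,a_q)<b+\delta\le2(b-\eps)$. By Lemma \ref{lem:link} the point $q$ is linked to the points of $P(a)$, so $[a,q]=s(a)$.
\end{proof}

\begin{thm}\label{thm:pi1}
Under \eqref{eq:standing} the map $s:A^{b-\eps}\to U$ induces a bijection on components and an isomorphism on the fundamental group of each component. It is injective on all homotopy groups.
\end{thm}
\begin{proof}
The composite $\varphi\circ s$ is the inclusion $A^{b-\eps}\subseteq A^{b+\delta}$, which is a homotopy equivalence. This proves all the injectivity statements.

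Every point of $U$ can be joined to a point $s(p)=[p,p]$, and every component of $A^{b-\eps}$ meets $S$. So it remains to show that each path in $U$ between points of $s(S)$ is homotopic, relative to its ends, to a path in $s(S^\eps)$.

For $p\sim q$ let $e_{pq}$ be a path from $s(p)$ to $s(q)$ in $B_p\cup B_q$. This union is contractible, so the homotopy class of $e_{pq}$ is well defined. By subdividing a given path into arcs which each lie in some $B_p$, we see that it is homotopic to a product of paths $e_{pq}$. We treat these by induction on the number of steps needed to derive $p\sim q$.

If $p\sim q$ comes from (L1) then $B(p,\eps)$ meets $B(q,\eps)$, and by Lemma \ref{lem:section}(a) we may choose $e_{pq}$ in $s(S^\eps)$. If it comes from (L2), by way of $z$, then $\{p,z,q\}\in\Nv$. So $B_p\cup B_z\cup B_q$ is contractible and $e_{pq}$ is homotopic to $e_{pz}e_{zq}$. Both factors are covered by the induction hypothesis.
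\end{proof}

\section{Reconstruction theorem}

In dimension three, the fundamental group together with Lemma \ref{lem:section}(b) determines $U$ up to punctures. We first prove this for an abstract pair of manifolds. Topological $3$-manifolds can be triangulated and bicollared surfaces in them are tame, so we work with piecewise linear objects. We begin with a standard algebraic fact.

\begin{lem}\label{lem:euler}
Let $N\subseteq Y$ be connected finite complexes such that $\pi_1(N)\to\pi_1(Y)$ is an isomorphism and $Y$ collapses onto the union of $N$ and cells of dimension at most $2$. Then $\chi(Y)\ge\chi(N)$. If equality holds then the inclusion is a homotopy equivalence.
\end{lem}
\begin{proof}
Perform the collapse and let $\Lambda=\Z[\pi_1(Y)]$. The relative chain complex $C_2\to C_1\to C_0$ of the universal covers consists of finitely generated free $\Lambda$-modules. Both covers are simply connected, so its only homology is a module $H$ in degree $2$. Therefore $H\oplus C_1\cong C_2\oplus C_0$. Tensoring with $\Z$ shows that $\chi(Y)-\chi(N)$ is the rank of $H\otimes_\Lambda\Z$, which is non-negative.

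If equality holds then $H\oplus\Lambda^k\cong\Lambda^k$ for some $k$. By Kaplansky's theorem a square matrix over an integral group ring which has a one-sided inverse is invertible \cite{Mont}. Hence $H=0$, and Whitehead's theorem completes the proof.
\end{proof}

To \emph{cap} a boundary sphere of a $3$-manifold is to attach a ball to it. This does not change the fundamental group. We will use the Poincar\'e conjecture \cite{MT} and the following degree one case of Waldhausen's theorem \cite{Wald}, \cite[Theorem 13.6]{Hempel}. Let $f:(Y,\partial Y)\to(N,\partial N)$ be a degree one map between compact connected oriented irreducible $3$-manifolds whose boundaries are non-empty and contain no spheres. If $f$ is injective on $\pi_1(Y)$, and $f|_{\partial Y}:\partial Y\to\partial N$ is injective on the fundamental group of each component, then $f$ is homotopic through maps of pairs to a homeomorphism.

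\begin{prop}\label{prop:three}
Let $V$ be a compact orientable $3$-manifold and $N\subseteq\inte V$ a compact $3$-dimensional submanifold. Suppose the inclusion induces a bijection on components and isomorphisms on fundamental groups. Suppose also that each component $W$ of $V\setminus\inte N$ meets $N$ in a single component $\Sigma$ of $\partial N$, and retracts onto $\Sigma$.

Then $\partial W\setminus\Sigma$ consists of one surface $F_W$ homeomorphic to $\Sigma$, together with some spheres. If $Y$ is obtained from $V$ by capping all boundary components other than the $F_W$, then $N\subseteq Y$ is a homotopy equivalence and $Y$ is homeomorphic to $N$. When $\Sigma$ is a sphere, any component of $\partial W\setminus\Sigma$ may be taken as $F_W$.
\end{prop}
\begin{proof}
We may assume that $V$ is connected. Fix $W$ and let $g$ be the genus of $\Sigma$. Since $\partial W$ is null-homologous in $W$, the degrees of the retraction on the components of $\partial W\setminus\Sigma$ add up to $\pm1$. So one of these components maps to $\Sigma$ with non-zero degree, and it has genus at least $g$.

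If $\partial W\setminus\Sigma$ has a component which is not a sphere, cap all its spheres. Otherwise cap all but one. Call the result $\widehat W$ and put $F=\partial\widehat W\setminus\Sigma$. In the first case every component of $F$ has $\chi\le0$ and one has $\chi\le2-2g$. In the second case $g=0$ and $F$ is a sphere. Either way $F\neq\emptyset$ and $\chi(F)\le\chi(\Sigma)$.

Let $Y$ be the union of $N$ and all the $\widehat W$. A compact $3$-manifold has half the Euler characteristic of its boundary, so
$$\chi(Y)-\chi(N)=\sum_W\bigl(\chi(\widehat W)-\chi(\Sigma)\bigr)=\frac12\sum_W\bigl(\chi(F)-\chi(\Sigma)\bigr)\le0 .$$
The tetrahedra of each $\widehat W$ can be collapsed away starting from $F$, so Lemma \ref{lem:euler} applies. It shows that every term of the sum is zero and that $N\subseteq Y$ is a homotopy equivalence. By excision $H_*(\widehat W,\Sigma)=0$, and by Lefschetz duality $H_*(\widehat W,F)=0$. So $F$ is connected. As $\chi(F)=\chi(\Sigma)$, it is homeomorphic to $\Sigma$.

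It remains to show that $Y$ is homeomorphic to $N$. If $\Sigma$ is a sphere then $\pi_1(\widehat W)$ is a free factor of $\pi_1(Y)$ complementary to a factor containing $\pi_1(N)$, so it is trivial. By the Poincar\'e conjecture $\widehat W\cong S^2\times[0,1]$, and we absorb it into $N$. If $\Sigma$ is not a sphere then it is aspherical, so the retraction extends over the caps to $\widehat W$. It maps $F$ to $\Sigma$ with degree $\pm1$. These surfaces have the same genus and surface groups are Hopfian, so $\pi_1(F)\to\pi_1(\Sigma)$ is an isomorphism.

Orient $Y$. By Kneser's theorem we can cut $N$ along finitely many disjoint interior spheres, and cap all boundary spheres, to obtain irreducible manifolds $N_i$. The same operations turn $Y$ into manifolds $Y_i$, where $Y_i$ is $N_i$ with some of the $\widehat W$ attached. The isomorphism $\pi_1(N)\to\pi_1(Y)$ is the free product of the maps $\pi_1(N_i)\to\pi_1(Y_i)$ and the identity of a free group. So each of these maps is an isomorphism, and by Lemma \ref{lem:euler} each $N_i\subseteq Y_i$ is a homotopy equivalence.

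If $N_i$ is closed then $Y_i=N_i$. Otherwise $\pi_2(Y_i)=\pi_2(N_i)=0$ by the sphere theorem, so $Y_i$ is irreducible by the Poincar\'e conjecture. The identity of $N_i$ and the retractions define a degree one map $(Y_i,\partial Y_i)\to(N_i,\partial N_i)$ to which Waldhausen's theorem applies. Thus there is an orientation preserving homeomorphism $Y_i\to N_i$ for every $i$. After an isotopy it is the identity on the caps we have just added to $N_i$. Removing these caps and regluing gives $Y\cong N$.
\end{proof}

To apply this we must decide, without knowing $A$, which boundary components to cap. Fix $t\in(t_0,b)$. Call two components of $\partial U_t$ \emph{equivalent} if they are joined by a path in $\{\eps\le\rho\le t\}$.

\begin{thm}\label{thm:big}
Let $\M$ be an orientable $3$-manifold and assume \eqref{eq:standing}. Each equivalence class of components of $\partial U_t$ contains at most one which is not a sphere. In each class keep one component, the non-spherical one if there is one, and cap the others. The resulting manifold is homeomorphic to $A_r$ for all $0<r<\wfs(A)$.
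\end{thm}
\begin{proof}
Choose $\eta$ with $\eps+\max_{p\in S}d_A(p)<\eta<\eps+\delta$. Then $S^\eps\subseteq A_\eta\subseteq A^{b-\eps}$. Put $N=s(A_\eta)$, which is a copy of $A_\eta$. By Lemma \ref{lem:core} neither $U_t$ nor the equivalence relation changes, up to homeomorphism, when $t$ is increased. So we may assume $N\subseteq\inte U_t$. By Theorem \ref{thm:pi1} the inclusion $N\subseteq U_t$ induces a bijection on components and isomorphisms on fundamental groups. The manifold $U_t$ is orientable because it immerses in $\M$.

By Lemma \ref{lem:section}(b) the map $\varphi$ sends $U\setminus s(A)$ into
$$A^{b+\delta}\setminus A\;\cong\;\partial A_\eta\times(0,b+\delta).$$
Projecting to the first factor gives a retraction $R:U\setminus s(A)\to\partial N$. A component $W$ of $U_t\setminus\inte N$ meets $\partial N$, because every component of $U_t$ meets $N$. As $R(W)$ is connected, $W$ meets exactly one component of $\partial N$ and retracts onto it. So Proposition \ref{prop:three} applies with $V=U_t$.

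Finally we check that two components of $\partial U_t$ are equivalent exactly when they lie in the same $W$. We have $s(A)\subseteq\{\rho<\eps\}\subseteq N$. The second inclusion shows that components lying in the same $W$ are equivalent. The first shows that $R$ sends equivalent components into the same component of $\partial N$, and this component determines $W$.
\end{proof}

\section{Embedded reconstruction}

The manifold $U$ is only immersed. In Euclidean space, and with a larger radius, we can pull its sheets apart without changing the nerve. In this section $\M=\R^3$ and
\begin{equation}\label{eq:embedded}
b=\tfrac72(\eps+\delta),\qquad \wfs(A)\ge5(\eps+\delta).
\end{equation}
These imply \eqref{eq:standing}. Applying Lemma \ref{lem:link} to $a_p$ and $a_q$ gives
\begin{equation}\label{eq:short}
p\sim q\quad\text{whenever}\quad|p-q|\le 2(b-\eps-\delta)=5(\eps+\delta).
\end{equation}

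For $\sigma\in\Nv$ let $c_\sigma$ be the centre of the smallest closed ball containing $\sigma$. For $p\in S$ let $Q_p$ be the convex hull of the cube $p+[-\eps,\eps]^3$ and the points $c_\sigma$, where $p\in\sigma\in\Nv$ and $|\sigma|\le4$. Put $Q=\bigcup_pQ_p$.

\begin{lem}\label{lem:poly}
We have $S^\eps\subseteq Q\subseteq S^b$. The formula $x\mapsto[x,p]$ for $x\in Q_p$ defines a homotopy equivalence $Q\to U$ which agrees with $s$ on $S^\eps$.
\end{lem}
\begin{proof}
Consider the open convex sets
$$C_p=\{x\in B(p,b):|x-p|<|x-q|\text{ for all }q\in S\text{ with }q\not\sim p\}.$$
They satisfy $C_p\cap C_q=\emptyset$ unless $p\sim q$. We claim that $Q_p\subseteq C_p$. The cube lies within $\sqrt3\,\eps$ of $p$, so it lies in $C_p$ by \eqref{eq:short}.

Let $p\in\sigma\in\Nv$ and $c=c_\sigma$, so that $\sigma\subseteq B(c,b)$. Suppose $q\in S$ satisfies $|c-q|\le|c-p|$. Since $c$ lies in the convex hull of $\sigma$, some $z\in\sigma$ has $\langle z-c,q-c\rangle\ge0$. Then
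$$|z-q|^2\le|z-c|^2+|q-c|^2<2b^2<25(\eps+\delta)^2,$$
so $z\sim q$ by \eqref{eq:short}. The points $p$, $z$ and $q$ all lie in $B(c,b)$, so $p\sim q$ by (L2). Hence $c\in C_p$, which proves the claim.

For small $\lambda>0$ the open convex sets $Q_p^\lambda$ still lie in the $C_p$. If a family of them has a common point then its index set belongs to $\Nv$. Conversely, if $\sigma\in\Nv$ then any four of the $Q_p$ with $p\in\sigma$ meet, and so all of them meet by Helly's theorem. Thus the $Q_p^\lambda$ form a good cover of $Q^\lambda$ with nerve $\Nv$. The formula defines a continuous map $Q^\lambda\to U$ sending $Q_p^\lambda$ into $B_p$, and this is a homotopy equivalence by the nerve theorem. For small $\lambda$ the set $Q^\lambda$ deformation retracts to the polyhedron $Q$. The last assertion is Lemma \ref{lem:section}(a).
\end{proof}

Let $X$ be a regular neighbourhood of $Q$, thin enough to lie in $S^b$. Let $Y$ be the union of $X$ and those components of $\R^3\setminus X$ which are contained in $S^{b+\eps+\delta}$.

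We use the criterion of \cite{CC}. If $\Sigma$ is a closed connected orientable surface, then a surface in $\Sigma\times\R$ which is homeomorphic to $\Sigma$ and separates the two ends is carried to $\Sigma\times\{0\}$ by a compactly supported ambient isotopy.

\begin{thm}\label{thm:embedded}
Under \eqref{eq:embedded} we have $A\subset Y\subset A^{b+\delta}$. For every $0<r<\wfs(A)$ there is an ambient isotopy of $\R^3$ which fixes $A$ and carries $Y$ to $A_r$.
\end{thm}
\begin{proof}
Choose $\eta>0$ so small that $N=A_\eta\subset S^\eps$. By Lemma \ref{lem:poly} and Theorem \ref{thm:pi1}, the inclusion $N\subset X$ induces a bijection on components and isomorphisms on fundamental groups.

The set $A^{5(\eps+\delta)}\setminus A$ is a disjoint union of collars $\Sigma\times(0,5(\eps+\delta))$, one for each component $\Sigma$ of $\partial N$. Since $X\subset A^{b+\delta}$, each component $W$ of $X\setminus\inte N$ lies in some $\Sigma\times[\eta,b+\delta)$. It contains $\Sigma$ and retracts onto it, and it is the only component in that collar. So Proposition \ref{prop:three} applies with $V=X$.

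As in the proof of that proposition, some component $F$ of $\partial W\setminus\Sigma$ projects to $\Sigma$ with non-zero degree. Equivalently, $F$ separates the ends of the collar. There is only one such component: if there were two, the nearer would separate $\Sigma$ from the farther, whereas $W$ is connected. By Proposition \ref{prop:three}, $F$ is homeomorphic to $\Sigma$ and the other components of $\partial W\setminus\Sigma$ are spheres.

Each of these other spheres bounds a compact region in $\Sigma\times(\eta,b+\delta)$. The interior of this region is a component of $\R^3\setminus X$. It lies in $A^{b+\delta}\subseteq S^{b+\eps+\delta}$, so it is included in $Y$.

Every remaining component of $\R^3\setminus X$ is adjacent to some $F$, and so contains the corresponding set $\Sigma\times[b+\delta,5(\eps+\delta))$. On this set $d_A$ comes arbitrarily close to $5(\eps+\delta)$. Now $d_S\ge d_A-\max_{p\in S}d_A(p)$ and this maximum is less than $\delta$. So the component contains a point where
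$$d_S>5\eps+4\delta\ge b+\eps+\delta,$$
and it is not included in $Y$.

Therefore $Y$ is the union of $N$ and the regions between each $\Sigma$ and its $F$. By \cite{CC}, an isotopy supported in the collars carries each $F$ to $\Sigma$, and hence $Y$ to $A_\eta$. The isotopy lemma then carries $A_\eta$ to $A_r$.
\end{proof}

\section{Applications to point cloud data}

We now turn these constructions into algorithms. They use $S$, $\eps$ and $\delta$ and no other information about $A$. Let $n=|S|$.

\begin{cor}\label{cor:pi1}
Suppose that $2(\eps+\delta)\le\wfs(A)$ and that the convexity radius exceeds $b=2\eps+\delta$. Then the $2$-skeleton of $\Nv$ has the same components and fundamental groups as $A_r$, for $0<r<\wfs(A)$. It can be built with $O(n^3)$ intersection tests on at most three balls. In $\R^d$ this takes $O(dn^3)$ arithmetic operations.
\end{cor}
\begin{proof}
The first statement follows from Lemma \ref{lem:manifold} and Theorem \ref{thm:pi1}. To compute $\sim$, put the pairs given by (L1) in a queue. When a pair leaves the queue, try (L2) with each of the $n$ possible third points, and add any newly linked pair to the queue. Each pair enters at most once. One further pass over all triples lists the triangles of $\Nv$.
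\end{proof}

A spanning forest of this complex gives finite presentations of the fundamental groups.

\begin{cor}\label{cor:alg}
For rational input in $\R^3$, the manifold of Theorem \ref{thm:big} with $b=2\eps+\delta$, and the polyhedron of Theorem \ref{thm:embedded}, can be computed in polynomial time.
\end{cor}
\begin{proof}
We use the fact that in fixed dimension a bounded semi-algebraic set can be triangulated, compatibly with a given family of semi-algebraic subsets, in polynomial time \cite[Chapter 5]{BPR}.

The smallest ball containing a subset of $S$ is determined by at most four of its points, and has rational centre and squared radius. So we can find $t\in(t_0,b)$ with $t^2$ rational in polynomial time. Triangulate $S_t$ compatibly with the closed balls of radii $\eps$ and $t$ around the sample points, and with their boundary spheres. Take one copy of the subcomplex $\overline{B(p,t)}$ for each $p$, and glue two copies along their intersection when their centres are linked. This triangulates $U_t$, with $\{\eps\le\rho\le t\}$ as a subcomplex. Graph searches give the boundary components and their equivalence classes, and Euler characteristics identify the spheres. Capping is coning.

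Each polytope $Q_p$ is the convex hull of $O(n^3)$ rational points. Triangulate a large box compatibly with them, and take for $X$ a derived neighbourhood of $Q$ whose new vertices are close enough to $Q$ that $X\subset S^b$. Polynomially many bits suffice for this, as the vertices of each $Q_p$ are rational points of $B(p,b)$. A further compatible triangulation decides which components of $\R^3\setminus X$ lie in $S^{b+\eps+\delta}$.
\end{proof}

This proves both theorems of the introduction.

Unwrapping also helps with higher homotopy groups. For fixed $k$, the group $\pi_k$ of a simply connected finite complex, and the homomorphism induced by a simplicial map between two such complexes, can be computed in polynomial time \cite{CKMVW}. This cannot be applied to offsets of the sample, which need not be simply connected even when $A_r$ is. It can be applied to unwrapped offsets.

\begin{cor}
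Fix $k\ge2$. Let $A\subset\R^d$ satisfy $3(\eps+\delta)\le\wfs(A)$, and suppose that $A_r$ is simply connected for $0<r<\wfs(A)$. Then $\pi_k(A_r)$ can be computed from a rational $(\eps,\delta)$-sample in polynomial time.
\end{cor}
\begin{proof}
Form $U$ with $b=2\eps+\delta$ and $U'$ with $b'=3\eps+2\delta$. Both radii satisfy \eqref{eq:standing}, so both spaces are simply connected. Points linked at radius $b$ are linked at radius $b'$, so $[x,p]\mapsto[x,p]$ defines a map $U\to U'$. By Lemma \ref{lem:section}(a) it is the composite
$$U\xrightarrow{\ \varphi\ }A^{b+\delta}=A^{b'-\eps}\xrightarrow{\ s'\ }U'.$$
The first map is surjective on $\pi_k$ because $\varphi\circ s$ is a homotopy equivalence, and the second is injective. So $\pi_k(A_r)$ is isomorphic to the image of $\pi_k(\Nv)\to\pi_k(\Nv')$. Apply \cite{CKMVW} to the $(k+1)$-skeleta, which have $O(n^{k+2})$ simplices.
\end{proof}

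Next we show that the condition $2(\eps+\delta)\le\wfs(A)$ is optimal. The example compares an open slit with a closed hole, in the manner of \cite{CL}.

\begin{prop}
Let $d\ge2$ and $0<w<2(\eps+\delta)$. There are compact sets $A,A'\subset\R^d$, both of weak feature size at least $w$, which have a common $(\eps,\delta)$-sample, and such that for $0<r<w$ the offset $A_r$ is contractible and $A'_r$ is homotopy equivalent to a circle.
\end{prop}
\begin{proof}
Critical points lie in the convex hull of the set, so it is enough to work in a plane. For a small $\theta>0$ let
$$H=\{(x,y):|y|<w/2+\theta x\},\qquad E=[-w/(2\theta)-2w,\,2w]\times[-2w,2w].$$
Put $A=E\setminus H$ and $A'=E\setminus B(0,w)$. The only critical point of $d_{A'}$ is the origin, so $\wfs(A')=w$. The points of $A$ nearest to a point of $E\cap H$ are feet of perpendiculars to the sides of the wedge $H$, and they have smaller first coordinate. So $d_A$ has no critical points. The offsets have the stated homotopy types.

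From a point of $A'\setminus A$ move vertically away from the $x$-axis. We stay in $A'$ and reach $A$ within distance $w/2+2w\theta$. From a point of $A\setminus A'$ move radially away from the origin. We stay in $A$, since $H$ is convex and contains the origin, and reach $A'$ within distance $w-w/(2\sqrt{1+\theta^2})$. For small $\theta$ both distances are less than $\eps+\delta$.

Hence every point of $A\cup A'$ is at distance less than $\eps$ from $A^\delta\cap(A')^\delta$. By compactness some finite subset of this intersection is an $(\eps,\delta)$-sample of both sets.
\end{proof}

We can compare our conditions with earlier ones in terms of the Hausdorff distance. In Euclidean space the theorems of \cite{CCL} and \cite{Turner} require, respectively,
$$d_H(A,S)<\frac{\mu^2}{5\mu^2+12}\,r_\mu\qquad\text{and}\qquad d_H(A,S)<\frac{\mu^2}{4+4\mu}\,r_\mu .$$
We require $d_H(A,S)<\wfs(A)/4$, or $d_H(A,S)<\wfs(A)/10$ for an embedded output. Since $\wfs(A)\ge r_\mu$, the first of our conditions is weaker than both of theirs for every $\mu$. Both of our conditions apply to sets with cusps, for which $r_\mu=0$ for all $\mu>0$. Even for sets of positive reach $\tau$, the condition $\eps+\sqrt2\,\delta\le(\sqrt2-1)\tau$, which is tight for unions of balls \cite{Tight}, is stronger than $2(\eps+\delta)\le\wfs(A)$. The earlier theorems keep the advantage of giving the whole homotopy type in every dimension.

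Two questions remain. The first is whether an embedded reconstruction in $\R^3$ can be computed in polynomial time at the optimal constant. The second is whether the whole homotopy type can be computed in polynomial time in $\R^d$ for $d\ge4$. There $U$ may carry false classes in $\pi_2$ which are not represented by boundary spheres, and a further idea is needed to remove them.

\section{Index of Notation}

\begin{itemize}
\item[$\M$] is the ambient complete Riemannian manifold.
\item[$A$] is the compact set to be reconstructed, with weak feature size $\wfs(A)$.
\item[$A_r$, $A^r$] are the closed and open $r$-offsets of $A$.
\item[$S$] is an $(\eps,\delta)$-sample: $A\subseteq S^\eps$, $S\subseteq A^\delta$ and $0<\delta\le\eps$.
\item[$b$] is the radius of the balls which are glued.
\item[$\sim$] is the linking relation generated by (L1) and (L2).
\item[$U$] is the unwrapped offset, covered by the balls $B_p$ with nerve $\Nv$.
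\item[$\varphi$] is the immersion $U\to\M$.
\item[$s$] is the lift of $A^{b-\eps}$ to $U$.
\item[$\rho$] is the distance to the sample within a sheet of $U$, and $U_t=\{\rho\le t\}$.
\item[$P(a)$] is the set of sample points within $\eps$ of $a\in A$.
\item[$a_p$] is a point of $A$ within $\delta$ of $p\in S$.
\item[$Q_p$] is the convex polytope which replaces $B_p$ in the embedded construction.
\item[$Y$] is the reconstructed $3$-manifold.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ACDL} N. Amenta, S. Choi, T. K. Dey and N. Leekha. A simple algorithm for homeomorphic surface reconstruction. \emph{Proc. Symposium on Computational Geometry}, 2000.
\bibitem{ABDGL} D. Attali, U. Bauer, O. Devillers, M. Glisse and A. Lieutier. Homological reconstruction and simplification in $\R^3$. \emph{Comput. Geom.} 48 (2015), 606--621.
\bibitem{Tight} D. Attali, H. Dal Poz Kou\v{r}imsk\'a, C. Fillmore, I. Ghosh, A. Lieutier, E. Stephenson and M. Wintraecken. Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. \emph{Proc. Symposium on Computational Geometry}, 2024.
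\bibitem{AL} D. Attali and A. Lieutier. Optimal reconstruction might be hard. \emph{Proc. Symposium on Computational Geometry}, 2010; \emph{Discrete Comput. Geom.} 49 (2013).
\bibitem{ALS} D. Attali, A. Lieutier and D. Salinas. Vietoris--Rips complexes also provide topologically correct reconstructions of sampled shapes. \emph{Comput. Geom.} 46 (2013).
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem{CKMVW} M. \v{C}adek, M. Kr\v{c}\'al, J. Matou\v{s}ek, L. Vok\v{r}\'{\i}nek and U. Wagner. Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. \emph{SIAM J. Comput.} 43 (2014).
\bibitem{CC} F. Chazal and D. Cohen-Steiner. A condition for isotopic approximation. \emph{Graphical Models} 67 (2005).
\bibitem{CCL} F. Chazal, D. Cohen-Steiner and A. Lieutier. A sampling theory for compact sets in Euclidean space. \emph{Discrete Comput. Geom.} 41 (2009), 461--479.
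\bibitem{CCLiso} F. Chazal, D. Cohen-Steiner and A. Lieutier. Normal cone approximation and offset shape isotopy. \emph{Comput. Geom.} 42 (2009).
\bibitem{CL} F. Chazal and A. Lieutier. Stability and computation of topological invariants of solids in $\R^n$. \emph{Discrete Comput. Geom.} 37 (2007).
\bibitem{CO} F. Chazal and S. Oudot. Towards persistence-based reconstruction in Euclidean spaces. \emph{Proc. Symposium on Computational Geometry}, 2008.
\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner and J. Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.} 37 (2007).
\bibitem{DFW} T. K. Dey, F. Fan and Y. Wang. Graph induced complex on point data. \emph{Proc. Symposium on Computational Geometry}, 2013.
\bibitem{Fu} J. H. G. Fu. Tubular neighborhoods in Euclidean spaces. \emph{Duke Math. J.} 52 (1985).
\bibitem{Grove} K. Grove. Critical point theory for distance functions. \emph{Proc. Sympos. Pure Math.} 54, Part 3 (1993).
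\bibitem{Hatcher} A. Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{Hempel} J. Hempel. \emph{3-Manifolds}. Annals of Mathematics Studies 86, Princeton University Press, 1976.
\bibitem{Kim} J. Kim, J. Shin, F. Chazal, A. Rinaldo and L. Wasserman. Homotopy reconstruction via the \v{C}ech complex and the Vietoris--Rips complex. \emph{Proc. Symposium on Computational Geometry}, 2020.
\bibitem{Mont} M. S. Montgomery. Left and right inverses in group algebras. \emph{Bull. Amer. Math. Soc.} 75 (1969).
\bibitem{MT} J. Morgan and G. Tian. \emph{Ricci Flow and the Poincar\'e Conjecture}. Clay Mathematics Monographs 3, 2007.
\bibitem{NSW} P. Niyogi, S. Smale and S. Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.} 39 (2008).
\bibitem{Plaut} C. Plaut. Weakly chained spaces. arXiv:2001.03112.
\bibitem{Turner} K. Turner. Cone fields and topological sampling in manifolds with bounded curvature. arXiv:1112.6160.
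\bibitem{Wald} F. Waldhausen. On irreducible 3-manifolds which are sufficiently large. \emph{Ann. of Math.} 87 (1968).
\end{thebibliography}

\end{document}
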